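# Accommodating the H(650) in the HEFT: a lower bound on same-sign WW scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonances in an effective field theory are usually studied by unitarizing each partial wave separately, which loses the link that crossing provides between channels. We restore this link for the tentative 650 GeV scalar in the Higgs Effective Field Theory (HEFT), in the equivalence-theorem limit. We show that the Roy equation for the $W_L^+W_L^+$ S wave can be projected so that heavy states of every spin contribute with the same sign. Unitarity then gives a non-perturbative lower bound, in closed form, on the same-sign cross section integrated up to a finite energy. Apart from a driving term that is kept explicit, no completion can bring this integral, taken up to 2 TeV, more than about 10% below the value given by the attractive tree-level wave. The inequality is attained by an explicit unitary partial wave when the exchanged masses are negligible. The inverse-amplitude solution previously proposed for the H(650) fails the underlying crossing condition.

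## I. Introduction

A second scalar with a large coupling to $W$ pairs would change our picture of electroweak symmetry breaking. The $h(125)$ already cancels the growth of the longitudinal amplitudes, and any further scalar spoils this cancellation.

One such candidate is the H(650). The compilation in Ref. [2] assigns to it partial widths $\Gamma_{WW}=75\pm20$ GeV and $\Gamma_{ZZ}=15\pm8$ GeV. Its status is uncertain: the full Run 2 four-lepton search by CMS finds no significant excess [3], and a spin-2 interpretation has also been proposed [4].

Asiáin, Espriu and Mescia [1] asked whether this state fits in the HEFT. With the coupled-channel Inverse Amplitude Method (IAM) they found a pole of the right mass and a width of 30–65 GeV, unaccompanied by vector or isotensor states, for couplings allowed at the time. The IAM continues to be used to relate HEFT couplings to resonances [5], although it does not enforce crossing.

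It is also known that the H(650) oversaturates the tree-level sum rule of Ref. [6], so that a renormalizable scalar sector containing it needs a doubly charged state [2,7]. Tree-level unitarity bounds the mass of such a state [8], but only for weakly coupled completions. The dispersive form of the sum rule [9,10] is non-perturbative, but it depends on the behavior of the amplitude at infinity and does not say at what energy the doubly charged contribution appears. Positivity bounds [11,12] constrain the low-energy couplings, which do not describe the amplitude above the resonance.

This leaves an open question. How much same-sign scattering must accompany the H(650) *below a given energy*, if the completion may be strongly coupled, inelastic or non-resonant? Our answer is the lower bound in Eq. (21).

Section II states the assumptions and builds the partial wave. Section III derives the bound and evaluates it for the H(650). Section IV compares it with the sum rule, with the amplitudes of Ref. [1] and with current limits.

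Several tools come from earlier work. The dispersive representation is Roy's [13], whose application to the electroweak sector was listed as pending in a recent review [14]. Averaging over momentum transfer to obtain positive kernels is an idea used in Ref. [15]. We borrow the $D$ function of the $N/D$ method [16] and use it as a multiplier, in the manner of dual S-matrix bounds [17]. To our knowledge, the sign property of the kernels and the resulting bound are new.

## II. Effective Lagrangian, assumptions and partial waves

In the notation of Ref. [1], the relevant HEFT terms are

$$
\mathcal L\supset\frac{v^2}{4}\Big(1+2a\frac hv+\dots\Big){\rm Tr}\,(D_\mu U^\dagger D^\mu U)+a_4\big({\rm Tr}\,V_\mu V_\nu\big)^2+a_5\big({\rm Tr}\,V_\mu V^\mu\big)^2, \tag{1}
$$

with $V_\mu=D_\mu U^\dagger U$ and $v=246$ GeV. We take $g=g'=0$, so that the $W_L$ are massless Goldstone bosons, and keep $M_h=125$ GeV. The amplitudes are not expanded in powers of momenta.

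Let $F$ be the $W_L^+W_L^+\to W_L^+W_L^+$ amplitude. We denote by $p$ and $q$ the negatives of the Mandelstam variables $t$ and $u$, so $p+q=s$, and reserve the letter $t$ for the partial wave. The amplitude is symmetric under $p\leftrightarrow q$, and both crossed channels describe $W_L^+W_L^-$ scattering. The absorptive parts in the two channels are

$$
A^{++}(s',p)=\sum_{J\ \rm even}A_J^{++}(s')\,P_J,\qquad A^{+-}(s',p)=\sum_{J}A_J^{+-}(s')\,P_J, \tag{2}
$$

where $P_J\equiv P_J(1-2p/s')$. By Bose symmetry the S wave can be projected from the *backward* hemisphere alone:

$$
t(s)=\frac{\langle F\rangle}{32\pi},\qquad \langle F\rangle\equiv\frac2s\int_0^{s/2}dq\,F. \tag{3}
$$

In the custodial limit this is the wave $t_{20}$. We write $y={\rm Im}\,t=A_0^{++}/32\pi$.

Fix a maximum squared energy $L$ and a scale $\Lambda$ with $L\le4\Lambda^2/9$. The choice $\Lambda=3$ TeV $\simeq4\pi v$ allows $\sqrt L=2$ TeV. We make four assumptions.

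**(A) Low-energy theorem.** For $s\ll M_h^2$, $F=-s/v^2+O(s^2\ln s)$, with absorptive parts of order $s^2$. This is the only use of custodial symmetry in deriving the bound.

**(B) Analyticity and crossing.** $F$ obeys twice-subtracted dispersion relations at fixed $p\in[0,L]$ and at fixed $s=0$.

**(C) Unitarity.** All the $A_J$ are non-negative, and $y\ge|t|^2$. Any number of inelastic channels may be open. The total same-sign cross section satisfies

$$
\sigma_{++}(s)\ge 32\pi\,y(s)/s. \tag{4}
$$

**(D) Driving term.** The absorptive parts with $J\ge2$ and $s'<\Lambda^2$ contribute no less than $-\epsilon$ to the dispersive representation of ${\rm Re}\,t(s)$ for $s\le L$. Here $\epsilon\ge0$ is a constant that we keep in the formulas.

The S and P waves may be arbitrarily strong at any energy, and so may all waves above $\Lambda$. The driving term vanishes for absorptive parts made of S and P waves, as in Ref. [1]. This includes tree-level exchange of any number of scalars and vectors. In the absence of higher-spin resonances below $\Lambda$ it is expected to be small: H(650) exchange gives D waves below $10^{-2}$, whose elastic absorptive parts are below $10^{-4}$.

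The constant $\epsilon$ can also serve as an allowance for $g\neq0$. Gauge boson exchange adds to the S wave

$$
t_W(s)=-\frac{g^2}{64\pi}\Big[\Big(2+\frac{M_W^2}{s}\Big)\ln\Big(1+\frac{s}{M_W^2}\Big)-1\Big], \tag{5}
$$

which reaches $-0.025$ at 2 TeV. We will quote numbers for $\epsilon=0$ and $\epsilon=0.03$. These estimates motivate the values of $\epsilon$ and are not part of the derivation.

We now construct the Roy equation. Subtracting the fixed-$p$ relation at $q=0$ and at $s=0$ gives

$$
F=\frac sp\,F\big|_{q=0}-\frac qp\,F\big|_{s=0}+\frac{sq}{\pi}\int_0^\infty\frac{ds'}{s'(s'-p)}\Big[\frac{A^{++}(s',p)}{s'-s}+\frac{A^{+-}(s',p)}{s'+q}\Big]. \tag{6}
$$

The first subtraction function is the forward amplitude at squared energy $p$. The second is even in $p$, and its discontinuity is that of backward $W^+W^-$ scattering. Assumptions (A) and (B) fix both:

$$
\begin{aligned}
F\big|_{q=0}&=-\frac{p}{v^2}+\frac{p^2}{\pi}\sum_J\int_0^\infty\frac{ds'}{s'^2}\Big[\frac{A_J^{++}}{s'-p}+\frac{A_J^{+-}}{s'+p}\Big],\\
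F\big|_{s=0}&=\frac{2p^2}{\pi}\sum_J\int_0^\infty ds'\,\frac{(-1)^JA_J^{+-}}{s'(s'^2-p^2)}.
\end{aligned} \tag{7}
$$

Collecting terms,

$$
F=-\frac{s}{v^2}+\frac1\pi\sum_J\int_0^\infty ds'\,\big(A_J^{++}K_J^{++}+A_J^{+-}K_J^{+-}\big), \tag{8}
$$

with

$$
\begin{aligned}
K_J^{++}&=\frac{sp}{s'^2(s'-p)}+\frac{sq\,P_J}{s'(s'-p)(s'-s)},\\
K_J^{+-}&=\frac{sp}{s'^2(s'+p)}-\frac{2(-1)^Jpq}{s'(s'^2-p^2)}+\frac{sq\,P_J}{s'(s'-p)(s'+q)}.
\end{aligned} \tag{9}
$$

The poles at $s'=p$ cancel. For the lowest waves the kernels reduce to

$$
\begin{aligned}
K_0^{++}&=\frac{s^2}{s'^2(s'-s)},\qquad K_0^{+-}=\frac1{s'^2}\Big[\frac{p^2}{s'+p}+\frac{q^2}{s'+q}\Big],\\
K_1^{+-}&=\frac1{s'^2}\Big[\frac{p(s+q)}{s'+p}+\frac{q(s+p)}{s'+q}\Big].
\end{aligned} \tag{10}
$$

The last two are non-negative for every $s'$. We need the full sum over $J$ only for $s'\ge\Lambda^2$. There the angle is physical and the kernels are $O(s'^{-3})$ uniformly in $J$, so Eq. (8) converges absolutely. Below $\Lambda^2$ we separate the S and P waves, and the remainder is the driving term of (D).

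Finally, we define the strength of the resonance without assuming a line shape. Consider the positive measure

$$
d\rho(s')=\frac{v^2}{\pi}\,\frac{A_0^{+-}(s')}{s'^2}\,ds'. \tag{11}
$$

Its weight at the Higgs peak is $a^2$. We call $\kappa^2$ its weight in any separate window around the new resonance, and $M^2$ the mean of $s'$ in that window. A narrow state has $A_0^{+-}=16\pi^2M\Gamma_{WW}\,\delta(s'-M^2)$, so that

$$
\kappa^2=\frac{16\pi v^2\,\Gamma_{WW}}{M^3}=\frac{\Gamma_{WW}}{90\ {\rm GeV}}\qquad(M=650\ {\rm GeV}). \tag{12}
$$

We are interested in the case $\Delta\equiv a^2+\kappa^2-1>0$.

## III. H(650) and same-sign scattering in the HEFT

The argument has two steps. We first remove the unknown part of the spectrum from Eq. (8) by fixing its sign. We then combine the resulting inequality with unitarity.

### The sign of the unknown contributions

We claim that $\langle K_J^{++}\rangle\ge0$ and $\langle K_J^{+-}\rangle\ge0$ for every allowed $J$ whenever $s\le4s'/9$.

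The kernels are homogeneous, so we set $s'=1$. Then $0\le q\le s/2\le p\le s\le4/9$, and $1-2p$ lies in $[0,1]$. There are therefore three unit vectors $e_i$ whose mutual scalar products all equal $1-2p$. The addition theorem for spherical harmonics gives $\sum_{i,j}P_J(e_i\cdot e_j)=3+6P_J\ge0$, that is,

$$
0\le1-P_J\le\tfrac32. \tag{13}
$$

In the doubly charged channel,

$$
K_J^{++}=\frac{s}{1-s}\Big[s-(1-P_J)\frac{q}{1-p}\Big]\ge0, \tag{14}
$$

because $q/(1-p)\le s/(2-s)\le2s/3$.

In the neutral channel with odd $J$, the bound $P_J\ge-1$ is enough:

$$
K_J^{+-}\ge\frac{sp}{1+p}+\frac{q\,(p-q)}{(1+p)(1+q)}\ge0. \tag{15}
$$

For even $J$ we have $K_J^{+-}=K_0^{+-}-(1-P_J)\,sq\,\phi(q)$, where $\phi(q)=[(1-s+q)(1+q)]^{-1}$ is convex. We apply Jensen's inequality to the first term and bound $\phi$ by its chord in the second:

$$
\begin{aligned}
\int_0^{s/2}K_0^{+-}dq&=\int_0^s\frac{\xi^2d\xi}{1+\xi}\ge\frac{s^3/3}{1+3s/4}\ge\frac{s^3}{4},\\
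\int_0^{s/2}sq\,\phi\,dq&\le\frac{s^3}{8}\Big[\frac{\phi(0)}3+\frac{2\phi(s/2)}3\Big]\le\frac{s^3}{8}\Big[\frac35+\frac{54}{77}\Big]<\frac{s^3}{6}.
\end{aligned} \tag{16}
$$

Together with Eq. (13), this proves the claim.

The choice of hemisphere matters. With the customary forward projection, the kernel for large even $J$ and small $s$ is proportional to $\int_0^{s/2}p(2p-s)\,dp$, which is negative.

We may now discard from the projection of Eq. (8) all waves with $J\ge2$ above $\Lambda^2$, the whole P wave, and the neutral S wave outside the two peaks. For the peaks, Jensen's inequality gives

$$
s'^2\langle K_0^{+-}\rangle=s^2\int_0^1\frac{2\xi\,d\xi}{s+s'/\xi}\ge\frac{s^2}{s+2s'}. \tag{17}
$$

The last expression is convex in $s'$, so replacing $s'$ by its mean in each window again gives a lower bound. Using (D), we obtain for $0<s\le L$

$$
{\rm Re}\,t(s)-\frac{s^2}{\pi}\,{\rm P}\!\!\int_0^\infty\frac{y(s')\,ds'}{s'^2(s'-s)}\ \ge\ B(s)-\epsilon, \tag{18}
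$$

$$
B(s)=\frac1{32\pi v^2}\Big[-s+\frac{a^2s^2}{s+2M_h^2}+\frac{\kappa^2s^2}{s+2M^2}\Big]. \tag{19}
$$

The function $B$ is the tree-level wave from $h$ and H exchange, slightly lowered by Eq. (17). For narrow states the exact tree-level wave can be used instead in everything that follows.

### The bound on the cross section

Equation (18) does not bound $t$ point by point, because the principal value has no definite sign. A light doubly charged state, for example, cancels $B$ at high energy. We now show that any such cancellation requires a comparable cross section elsewhere below $L$.

Let $N(s)\ge0$ be any function on $[0,L]$ with $N(0)=0$ and $N\le B-\epsilon$ wherever $N>0$. Suppose also that

$$
n(s)\equiv\frac{N(s)}s\ \text{ is non-decreasing},\qquad N(s')-N(s)\le\beta\,(s'-s)\ \text{ for }s'>s,\qquad \beta L\le\pi. \tag{20}
$$

The natural choice is $N=\max(B-\epsilon,0)$. It satisfies these conditions with $\beta=\Delta/32\pi v^2$, provided $\Delta L\le32\pi^2v^2=(4.37\ {\rm TeV})^2$.

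Our main result is that, under (A)–(D) and for every non-increasing function $\ell(s)\ge0$,

$$
\boxed{\ \int_0^L\frac{ds}{s^2}\,\ell(s)\,w(s)\,{\rm Im}\,t(s)\ \ge\ \frac1{1+x}\int_0^L\frac{ds}{s^2}\,\ell(s)\,N(s)^2,\qquad x=\frac1\pi\int_0^L\frac{N(s)}{s}\,ds.\ } \tag{21}
$$

Here $w=1$ where $N>0$, and $w=\eta\equiv\min(1,2\beta L/\pi)$ where $N=0$. The inequality holds a fortiori with $w=1$ throughout.

To prove it, take first $\ell=1$ and introduce

$$
D(z)=1-\frac z\pi\int_0^L\frac{n(s')\,ds'}{s'-z},\qquad D(s+i0)=R(s)-iN(s),\qquad D(\infty)=1+x. \tag{22}
$$

This is only an auxiliary function. We do not assume that $t$ has an $N/D$ form.

*The real part $R$ is non-negative.* Abbreviate $n=n(s)$ and $n'=n(s')$. The conditions (20) imply $n\le\beta$. They also give $n'-n\le(\beta-n)(s'-s)/s'$ for $s'>s$, and $n-n'\le\beta(s-s')/s$ for $s'<s$. Hence

$$
{\rm P}\!\!\int_0^L\frac{n'\,ds'}{s'-s}=\int_0^L\frac{n'-n}{s'-s}\,ds'+n\ln\frac{L-s}{s}\le\beta+\beta\ln\frac Ls. \tag{23}
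$$

Since $s\,[1+\ln(L/s)]\le L$, we find $R\ge1-\beta L/\pi\ge0$.

*The principal value can be eliminated.* The function $D^2$ is analytic off $[0,L]$ and has at most logarithmic singularities at the end points. Its imaginary part on the cut is $-2NR$, so Cauchy's formula gives

$$
R(s')^2-N(s')^2=(1+x)^2+\frac1\pi\,{\rm P}\!\!\int_0^L\frac{2N(s)R(s)}{s'-s}\,ds. \tag{24}
$$

The region $s'>L$ contributes positively to the integral in Eq. (18), so the inequality survives if that region is omitted. We multiply it by $2NR/s^2\ge0$ and integrate over $(0,L)$. Both $NR$ and $y/s^2$ are square integrable, which allows the two integrations to be exchanged. With Eq. (24) the result is

$$
\int_0^L\frac{ds}{s^2}\Big[(1+x)^2y+2NR\,{\rm Re}\,t-(R^2-N^2)\,y\Big]\ge2\int_0^Ln^2R\,ds. \tag{25}
$$

*Unitarity removes ${\rm Re}\,t$.* From $|t|^2\le y$ it follows that

$$
0\le|Dt-N|^2\le(R^2-N^2)\,y-2NR\,{\rm Re}\,t+N^2. \tag{26}
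$$

The bracket in Eq. (25) is therefore at most $(1+x)^2y+N^2$.

At points where $N(s)=0$, the bracket equals $[(1+x)^2-R^2]\,y$. There $1+x-R=\pi^{-1}\int N(s')\,ds'/(s'-s)$ lies between $0$ and $\beta L/\pi$, so the bracket is at most $\eta(1+x)^2y$. Thus

$$
(1+x)^2\int_0^L\frac{ds}{s^2}\,w\,y\ \ge\ \int_0^Ln^2\,(2R-1)\,ds. \tag{27}
$$

*The right-hand side exceeds its tree-level value.* We insert Eq. (22) and symmetrize in $s\leftrightarrow s'$:

$$
\int_0^Ln^2(R-1)\,ds=\frac1{2\pi}\int_0^L\!\!\int_0^L nn'\,\frac{sn-s'n'}{s-s'}\,ds\,ds'\ \ge\ \frac x2\int_0^Ln^2ds. \tag{28}
$$

The last step uses $(sn-s'n')/(s-s')\ge(n+n')/2$, which holds because $n$ is non-decreasing. Equations (27) and (28) give Eq. (21) for $\ell=1$.

The same argument applies to every $L'<L$, with values of $x$ and $\eta$ that are no larger. A non-increasing $\ell\ge0$ is a positive superposition of steps $\theta(L'-s)$, so the general case follows. This completes the proof.

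The factor $1/(1+x)$ cannot be improved in general on the basis of Eq. (18) and unitarity alone. Take $N=\beta s$, which corresponds to negligible scalar masses and $\epsilon=0$, and set $t=N/D$. The function $D$ has no zeros, since ${\rm Im}(D/z)<0$ in the upper half plane and $D>1$ on the real axis outside the cut. The once-subtracted dispersion relation for $\beta/D$ is then Eq. (18) with an equal sign. Moreover $y=|t|^2$ on $(0,L)$, and the limit $z\to\infty$ gives $\int_0^Ly\,ds/s^2=\beta^2L/(1+x)$.

### Values for the H(650)

We set $a=1$, as in Ref. [1], and use $s^2/(s+2M_h^2)\ge s-2M_h^2$. An admissible choice is then

$$
N=\frac{1}{32\pi v^2}\max\Big(\frac{\kappa^2s^2}{s+c}-d,\ 0\Big),\qquad c=2M^2,\quad d=2M_h^2+32\pi v^2\epsilon. \tag{29}
$$

It is positive above $s_0=\big(d+\sqrt{d^2+4\kappa^2cd}\,\big)/2\kappa^2$. The integrals are elementary, and Eqs. (4) and (21) give

$$
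\eta\int_0^{s_0}\frac{ds}s\,\sigma_{++}+\int_{s_0}^L\frac{ds}s\,\sigma_{++}\ \ge\ \Sigma_{\min}, \tag{30}
$$

where

$$
\begin{aligned}
\Sigma_{\min}&=\frac{1}{32\pi v^4(1+x)}\Big[\kappa^4\Big(s-\frac{c^2}{s+c}\Big)-2\kappa^2(\kappa^2c+d)\ln(s+c)-\frac{d^2}s\Big]_{s_0}^L,\\
x&=\frac1{32\pi^2v^2}\Big[\kappa^2\big(s-c\ln(s+c)\big)-d\ln s\Big]_{s_0}^L.
\end{aligned} \tag{31}
$$

Table I lists some values. In all of them $x\le0.10$, so rescattering, inelasticity and further resonances together can lower the integral by no more than 10% from the value obtained with $|t|=N$.

| $\epsilon$ | $\kappa^2$ | $\Gamma_{WW}$ (GeV) | $\sqrt{s_0}$ (TeV) | $\eta$ | $x$ | $\Sigma_{\min}$ (pb) |
|---|---|---|---|---|---|---|
| 0 | 0.2 | 18 | 0.67 | 0.08 | 0.02 | 56 |
| 0 | 0.4 | 36 | 0.55 | 0.17 | 0.05 | 240 |
| 0 | 0.6 | 54 | 0.49 | 0.25 | 0.07 | 560 |
| 0 | 0.8 | 72 | 0.45 | 0.33 | 0.10 | 1000 |
| 0.03 | 0.2 | 18 | 1.27 | 0.08 | 0.01 | 14 |
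| 0.03 | 0.4 | 36 | 1.00 | 0.17 | 0.03 | 120 |
| 0.03 | 0.6 | 54 | 0.87 | 0.25 | 0.05 | 360 |
| 0.03 | 0.8 | 72 | 0.79 | 0.33 | 0.08 | 720 |

*Table I. The bound (30) on the $W_L^+W_L^+$ cross section for $M=650$ GeV and $\sqrt L=2$ TeV. The last column is rounded down. The widths follow from Eq. (12).*

For comparison, the Standard Model at $g=0$ has $|t|\le\min(s,2M_h^2)/32\pi v^2$ at tree level. Its S wave contributes less than 30 pb to the left side of Eq. (30). We estimate that gauge boson exchange raises this to between a few tens and about a hundred pb, so the rows with $\epsilon=0.03$ are informative for $\kappa^2\gtrsim0.4$. The width quoted in Ref. [2] corresponds to $\kappa^2=0.83\pm0.22$.

## IV. Comparison with literature

We begin with the sum rule. Define the doubly charged S-wave strength below $L$ as $\kappa_{++}^2(L)=32v^2\int_0^Ly\,ds/s^2$. When only $h$, H and this wave contribute, Refs. [6,9] give $\kappa_{++}^2(\infty)=\Delta$, which by itself is compatible with $\kappa^2_{++}(L)=0$ at any finite $L$. For negligible scalar masses and $\epsilon=0$, Eq. (21) becomes

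$$
\kappa_{++}^2(L)\ \ge\ \frac{\Delta^2L}{\Delta L+32\pi^2v^2}\qquad(\Delta L\le32\pi^2v^2). \tag{32}
$$

A definite part of the sum rule must therefore lie below $L$, whether or not it has a contribution from infinity. This also applies to an enhanced Higgs coupling, $a>1$, with no second scalar. Tree-level mass bounds [8] are more restrictive in weakly coupled models, but Eq. (21) does not need weak coupling.

Next we test the solution of Ref. [1]. Its same-sign wave is $t^{\rm IAM}=(t^{(2)})^2/(t^{(2)}-t^{(4)})$, whose ingredients we estimate with the equivalence theorem. The leading term is the Standard Model wave. Higgs exchange and Eq. (5) give $-0.031<t^{(2)}<0$ up to 2 TeV. The next term is dominated by [5]

$$
{\rm Re}\,t^{(4)}\simeq\frac{(2a_4+a_5)\,s^2}{6\pi v^4}. \tag{33}
$$

The cross sections of Ref. [1] are computed for $5a_4+8a_5\ge0.1$ and $a_5<0.0098$, which implies $2a_4+a_5>0.018$. The two orders thus have opposite signs. As a result ${\rm Re}\,t^{\rm IAM}<0$ and $|t^{\rm IAM}|<0.031$, while above 1 TeV $|t^{\rm IAM}|\lesssim0.004\,({\rm TeV}^2/s)^2$.

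At $\sqrt s=2$ TeV the dispersive integral receives a negligible contribution from above 1 TeV. The left side of Eq. (18) is then at most about

$$
\frac{(0.031)^2s^2}{\pi}\int_{4M_W^2}^{1\,{\rm TeV}^2}\frac{ds'}{s'^2(s-s')}<0.05. \tag{34}
$$

On the other side, a custodial singlet with a width of 30–65 GeV into gauge bosons has $\kappa^2=0.22$–$0.48$. Even with $\epsilon=0.03$, the right side of Eq. (18) lies between $0.08$ and $0.23$. The inequality is violated over the whole range of widths. The IAM makes the same-sign wave repulsive and vanishingly small, whereas exchange of the resonance that it generates gives a growing attraction. These amplitudes may describe the peak, but they are incompatible with analyticity and crossing at 2 TeV, inside the nominal range of the HEFT.

The couplings themselves can be tested with the usual forward sum rules [11]. In the custodial limit, $a_4+a_5=(v^4/24\pi)\int ds\,{\rm Im}(T_0+2T_2)/s^3$, where $T_I$ are the isospin amplitudes and the integral starts above the Higgs region. The S wave of ${\rm Im}(T_0+2T_2)/3$ is $A_0^{+-}+16\pi y$, so

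$$
a_4+a_5\ \ge\ \frac{\kappa^2v^2}{8M^2}=0.018\,\kappa^2. \tag{35}
$$

This is the familiar scalar-exchange contribution [18], read as a lower bound. The intervals used in Ref. [1] allow $\kappa^2\le0.9$. The recent ATLAS combination [19] gives the profiled limits $|f_{S02}|\le4.88$ and $|f_{S1}|\le9.82$, in units of TeV$^{-4}$. With $a_4=v^4f_{S02}/8$ and $a_5=v^4f_{S1}/16$, they would imply $\kappa^2\lesssim0.25$.

We do not regard this as an exclusion. Those limits assume contact amplitudes far above 650 GeV, and they weaken by about an order of magnitude when the signal is cut at 1.5 TeV [19]. Equation (21) avoids this difficulty because it constrains the cross section itself.

It can also be carried over to proton collisions. In the effective $W$ approximation [20] the rate is $\int(ds/s)\,\ell(s)\,\sigma_{++}(s)$. Here $\ell$ is a convolution of quark densities with

$$
(1+\tau)\ln(1/\tau)-2(1-\tau),\qquad \tau=s/(x_1x_2s_{pp})\le1.
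$$

This function vanishes at $\tau=1$ and has derivative $\ln(1/\tau)+1-1/\tau\le0$. At a fixed factorization scale $\ell$ is therefore non-increasing, and within this approximation

$$
\sigma\big(pp\to jj\,X^{\pm\pm};\ M_X^2<L\big)\ \ge\ \frac{\sigma_N}{1+x}. \tag{36}
$$

The reference rate $\sigma_N$ is computed with the subprocess cross section $32\pi N^2/s$, and $X$ includes every final state of $W_L^\pm W_L^\pm$ fusion.

Finally, a weaker bound is available if a light spin-2 state, such as that of Ref. [4], makes the driving term large. By the first line of Eq. (7), the forward amplitude $f=F|_{p=0}/32\pi$ obeys Eq. (18) with $\epsilon=0$, with neutral states of any spin counted in $\kappa^2$. Suppose that $|f|^2\le\nu\,{\rm Im}f$ below $L$ for some $\nu\ge1$; the Cauchy–Schwarz inequality gives $\nu=6$ if only same-sign S and D waves matter. Applying Eq. (21) to $f/\nu$ and $N/\nu$ yields the same bound on $\sigma_{++}$ with $1+x$ replaced by $\nu+x$, without assumption (D).

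## V. Conclusions

Producing a pole in the scalar-isoscalar wave is not enough to accommodate the H(650). Under assumptions (A)–(D), the resonance forces a minimum amount of same-sign scattering below a finite energy, given by Eq. (21). The bound is independent of the unitarization method, the line shape and the spectrum above $\Lambda$. For the widths considered here it lies within about 10% of the tree-level attraction, once the allowance $\epsilon$ is subtracted. The IAM amplitudes proposed for this state do not contain that attraction.

The result is a necessary condition. We have not constructed an amplitude that is unitary in all channels, and imposing the other channels could raise the bound. Effects of $g\ne0$ and the size of the driving term have only been estimated. The bound concerns inclusive doubly charged production, and we have not compared it with fiducial LHC data. Within these limits, an upper bound on that production below 2 TeV becomes an upper bound on $\Gamma({\rm H}\to W^+W^-)$, whether or not a doubly charged resonance exists.
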